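\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Cay{\mathrm{Cay}}
\def\Ga{\Gamma}
\def\one{\mathbf{1}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\par\smallskip\textsf{#1}}

\begin{document}

\title{Nowhere-zero 3-flows in Cayley graphs on groups with nilpotent derived subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Tutte's $3$-flow conjecture for Cayley graphs on all groups with nilpotent derived subgroup, in particular on all supersolvable groups and all metabelian groups, and for Cayley graphs on all solvable groups of cube-free order. Both results follow from a theorem on arbitrary finite groups, which asks only that one element of the connection set lie in a normal subgroup with suitable chief factors.
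\end{abstract}

\section{Introduction}

Groups and graphs in this paper are finite. Graphs have no loops but may have parallel edges, and a graph without parallel edges is \emph{simple}. Undefined terms can be found in \cite{BM} for graphs and in \cite{R} for groups.

A \emph{nowhere-zero $k$-flow} in a graph is an orientation together with an assignment of integers from $\{\pm1,\ldots,\pm(k-1)\}$ to the arcs, such that inflow equals outflow at every vertex. We are concerned with the following conjecture (see \cite{Z}).

\begin{conj}[Tutte]\label{Tutte}
Every $4$-edge-connected graph admits a nowhere-zero $3$-flow.
\end{conj}

Thomassen \cite{Th} proved that edge-connectivity $8$ suffices, and Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} lowered this to $6$.

A \emph{connection multiset} of a group $G$ is a multiset $X$ of non-identity elements in which $x$ and $x^{-1}$ always have the same multiplicity. The \emph{Cayley graph} $\Cay(G,X)$ has vertex set $G$, and the number of edges between $g$ and $gx$ is the multiplicity of $x$ in $X$. These edges are the \emph{$x$-edges}. The edge-connectivity of a connected simple Cayley graph equals its valency \cite{M}. So Conjecture~\ref{Tutte} predicts a nowhere-zero $3$-flow in every simple Cayley graph of valency at least four.

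This prediction was confirmed for abelian groups by Poto\v cnik, \v Skoviera and \v Skrekovski \cite{PSS}. N\'an\'asiov\'a and \v Skoviera \cite{NS} confirmed it for groups whose Sylow $2$-subgroup is a direct factor, and so for nilpotent groups. Zhang and Zhou \cite{ZZ} proved it for connected Cayley graphs on supersolvable groups with a noncyclic Sylow $2$-subgroup, and for groups whose derived subgroup has square-free order. It is also known for groups of order $pq^2$ \cite{ZZ2} and $8p$ \cite{ZH}, where $p$ and $q$ are primes. Most recently, Ahanjideh and Kov\'acs settled solvable groups of twice square-free order \cite{AK1}. They also settled groups of order $p^2n$, with $p$ an odd prime and $n$ square-free and coprime to $p$, provided that a Sylow $p$-subgroup or a Hall subgroup of order $n$ is cyclic \cite{AK2}.

Our first two results are as follows.

\begin{theorem}\label{main1}
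Every simple Cayley graph of valency at least four on a group with nilpotent derived subgroup admits a nowhere-zero $3$-flow. In particular, this holds for all supersolvable groups and all metabelian groups.
\end{theorem}

\begin{theorem}\label{main2}
Every simple Cayley graph of valency at least four on a solvable group of cube-free order admits a nowhere-zero $3$-flow.
\end{theorem}

Theorem~\ref{main1} removes the hypothesis on Sylow $2$-subgroups from the main theorem of \cite{ZZ} and goes beyond supersolvable groups. Theorem~\ref{main2} contains the main results of \cite{ZZ2,AK1,AK2} and removes the cyclicity hypothesis of \cite{AK2}.

Both are cases of a statement about arbitrary finite groups. Let $N$ be a chief factor of $G$ and put $A=G/C_G(N)$. We call $N$ \emph{tame} if it is an elementary abelian $p$-group and at least one of the following holds:
\begin{itemize}
\item[(T1)] $A$ is abelian;
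\item[(T2)] $p$ is odd, and every involution of $A$ inverts all elements of $N$;
\item[(T3)] $p$ is odd, $|N|=p^2$, and $A$ has an abelian subgroup of index $2$.
\end{itemize}
A normal subgroup $R$ of $G$ is \emph{tame} if every chief factor of $G$ below $R$ is tame. A connection multiset is \emph{degenerate} if it consists of one involution and $k\ge2$ copies of a pair $\{a,a^{-1}\}$, where $a$ has order $3$.

\begin{theorem}\label{main3}
Let $G$ be a group and $X$ a connection multiset of $G$ with $|X|\ge4$. Suppose that some element of $X$ lies in a tame normal subgroup of $G$. Then $\Cay(G,X)$ admits no nowhere-zero $3$-flow if and only if $X$ is degenerate and $\sg X$ has no subgroup of index $2$.
\end{theorem}

The exceptional graphs have edge-cuts of size three, so they do not contradict Conjecture~\ref{Tutte}. The smallest one, on $A_4$, was found in \cite{AK1}. There are no exceptions on supersolvable groups, because a supersolvable group of even order has a subgroup of index $2$. Thus for these groups Theorem~\ref{main1} holds with parallel edges allowed, as in \cite{ZZ}. Cyclic normal subgroups are tame, so Theorem~\ref{main3} also covers every Cayley graph of valency at least four, on any group, in which some element of $X$ generates a normal subgroup.

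We do not settle Conjecture~\ref{Tutte} for all solvable groups, since their chief factors need not be tame. Among the groups in the earlier results listed above, $S_4$ is the only one to which Theorem~\ref{main3} does not apply.

Induction over a minimal normal subgroup and the use of closed ladders both come from \cite{NS,ZZ}, and were developed further in \cite{AK1,AK2}. The new work is for the case where the minimal normal subgroup meets $X$. There we regard the Cayley graph as an abelian cover and construct flows fibre by fibre. Section~\ref{sec:basic} collects basic lemmas. Section~\ref{sec:cover} gives three constructions of flows in abelian covers, and Section~\ref{sec:tech} applies them to Cayley graphs of valency five. The theorems are proved in Section~\ref{sec:proof}.

\section{Basic lemmas}\label{sec:basic}

As in \cite{ZZ}, a graph is \emph{valid} if it admits a nowhere-zero $3$-flow. A \emph{weighting} gives each edge, taken with a direction, a weight in $\Z_3=\{0,1,-1\}$, and reversing the direction changes the sign. Its \emph{boundary} at a vertex is the sum of the weights directed away from that vertex. From now on a \emph{flow} is a weighting with zero boundary. By a theorem of Tutte (see \cite{BM,Z}), a graph is valid if and only if it has a nowhere-zero flow in this sense.

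A graph \emph{realises} a function $\beta$ from its vertices to $\Z_3$ if it has a nowhere-zero weighting with boundary $\beta$. A function on a cycle is \emph{alternating} if its nonzero values are alternately $1$ and $-1$ around the cycle. The zero function is alternating, and every alternating function has sum zero. We often use the following standard facts without comment.

\begin{lem}\label{basic}
\begin{enumerate}
\item Graphs with all degrees even, subdivisions of valid graphs, and edge-disjoint unions of valid graphs are valid. A cubic graph is valid if and only if it is bipartite. Hence a regular graph of odd valency is valid if it has a valid regular spanning subgraph of odd valency.
\item A cycle realises exactly the alternating functions.
\item $K_4$ realises every nonzero function with sum zero.
\item A connected graph in which each edge has a parallel edge realises every function with sum zero. Contracting such a subgraph (and discarding loops) does not affect validity.
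\end{enumerate}
\end{lem}

\begin{proof}
For (i) see \cite{Z}. On a directed cycle the boundary is nonzero exactly where the weight changes sign, which gives (ii). The four tournaments on four vertices, with all weights $1$, give (iii). For (iv), a connected graph has a weighting with any prescribed boundary of sum zero, and for $k\ge2$ every element of $\Z_3$ is a sum of $k$ nonzero elements.
\end{proof}

\begin{lem}[{\cite[Proposition 4.1 and Theorem 3.3]{NS}}]\label{NS}
Let $X$ be a connection multiset of $G$.
\begin{enumerate}
\item If $N$ is a normal subgroup disjoint from $X$ and $\Cay(G/N,X/N)$ is valid, then so is $\Cay(G,X)$. Here $X/N$ is the image of $X$, counted with multiplicity.
\item If $|X|\ge4$ and $X$ contains a central involution of $G$, then $\Cay(G,X)$ is valid.
\end{enumerate}
\end{lem}

A \emph{closed ladder} with $n\ge2$ rungs is a prism $C_n\Box K_2$ or a M\"obius ladder $\Cay(\Z_{2n},\{1,-1,n\})$. The \emph{rungs} are the copies of $K_2$ and the $n$-edges, respectively. The other edges are \emph{rails}. A connected cubic Cayley graph $\Cay(H,U\cup\{z\})$, with $z\notin U$ a central involution, is a closed ladder whose rungs are the $z$-edges. The next lemma is a special case of \cite[Lemma 3.2 and Theorem 3.3]{ZZ}.

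\begin{lem}\label{ladder}
\begin{enumerate}
\item If a closed ladder is not valid, then deleting any one rung makes it valid.
\item Let $\Sigma$ be a subgraph of $\Ga$ whose components are closed ladders. Suppose that $\Ga$ has a flow which is zero on the rails of $\Sigma$, nonzero on every edge outside $\Sigma$, and nonzero on at least one rung of each component of $\Sigma$. Then $\Ga$ is valid.
\end{enumerate}
\end{lem}

\begin{lem}\label{degenerate}
If $X$ is degenerate, then $\Cay(\sg X,X)$ is valid if and only if $\sg X$ has a subgroup of index $2$.
\end{lem}

\begin{proof}
Let $z$ be the involution and $a$ an element of order $3$ in $X$. Contracting the $a$-edges gives a connected cubic graph on the cosets of $\sg a$, on which $\sg X$ acts transitively. A subgroup of index $2$ contains $a$ but not $z$, so it gives a bipartition of this graph. Conversely, the stabiliser of one side of a bipartition has index $2$. Now apply Lemma~\ref{basic}.
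\end{proof}

\begin{lem}\label{closed}
If $R$ is a tame normal subgroup of $G$ and $H\le G$, then $R\cap H$ is a tame normal subgroup of $H$.
\end{lem}

\begin{proof}
Each chief factor of $H$ below $R\cap H$ is $H$-isomorphic to an $H$-composition factor $N_1$ of a chief factor $N$ of $G$ below $R$. If $N$ satisfies (T1) or (T3), then $N_1$ satisfies (T1) or (T3). Suppose that $N$ satisfies (T2). An involution of $H/C_H(N_1)$ is induced by a $2$-element $t$ of $G/C_G(N)$. If $t^2\ne1$, then some power of $t^2$ inverts $N$, although $t^2$ centralises $N_1$. So $t$ is an involution, and it inverts $N_1$.
\end{proof}

\section{Flows in abelian covers}\label{sec:cover}

In this section and the next, $X$ is a connection multiset of size five that generates $G$, and $\Ga=\Cay(G,X)$. Except in Lemmas~\ref{zigzag} and~\ref{lift}, $N$ is a minimal normal subgroup of $G$ which is a $p$-group and meets $X$. We write $N$ additively and regard it as an irreducible $\F_pG$-module, with $g\cdot n=gng^{-1}$. Put
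\[
C=C_G(N),\qquad A=G/C,\qquad Y=X\setminus N,\qquad \Delta=\Cay(G/N,Y/N).
\]
A \emph{functional} is a linear map $N\to\F_p$.

The vertices of $\Delta$ are the cosets of $N$, which we call \emph{fibres}. The group $N$ acts regularly on each fibre by left multiplication, written $x\mapsto x+n$. Over each edge of $\Delta$ lies a perfect matching between two fibres, and this matching commutes with the action of $N$. We use it to carry subsets and functions from one fibre to the other. A weighting of the matching is then a function on either fibre, and we say that the directed edge of $\Delta$ \emph{carries} this function.

A function $t$ from a fibre to $\F_p$ is \emph{affine with linear part $\varphi$} if $t(x+n)=t(x)+\varphi(n)$ for all $x$ and $n$. The matchings preserve linear parts. Finally, for $b\in X\cap N$ and $v=gN$ put $b_v=g\cdot b$. The $b$-edges in the fibre $v$ join $x$ to $x\pm b_v$.

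\subsection{Fibres of odd order}

Here $p$ is odd, $X\cap N=\{b,b^{-1}\}$, and $Y=U\cup\{z\}$ with $z$ an involution. The $b$-edges form cycles of length $p$. By Lemma~\ref{basic}(ii), $\Ga$ is valid if the edges of $\Delta$ can carry nowhere-zero functions whose boundary is alternating on every $b$-cycle. Define an alternating function $\sigma$ on $\F_p$ by $\sigma(0)=0$ and $\sigma(i)=(-1)^i$ for $1\le i\le p-1$.

\begin{lem}\label{square}
Let $H$ be a quotient of $G/N$ in which the image of $Y$ defines a closed ladder, with the $z$-edges as rungs. Let $S$ be a $4$-cycle of this ladder containing two rungs $e_0$ and $e_1$. Suppose that there is a functional $\varphi$ such that
\begin{enumerate}
\item $\varphi(b_v)\ne0$ for every vertex $v$ of $\Delta$ over $S$, and
\item $\varphi(b_u)=\pm\varphi(b_v)$ for every edge $uv$ of $\Delta$ over $e_0$.
\end{enumerate}
Then $\Ga$ is valid.
\end{lem}

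\begin{proof}
We may assume that the ladder is not valid. By Lemma~\ref{ladder}(i) it has a flow that vanishes exactly on $e_0$. Direct the other edges so that they have weight $1$, and lift this flow to $\Ga$. One end of $e_1$ is a source and the other is a sink. Call the fibres over them \emph{sources} and \emph{sinks}.

Let $uv$ be an edge of $\Delta$ over $e_0$. It lies on a path $u'uvv'$ over $S$, where $u'$ is a source and $v'$ is a sink. Choose an affine function $t$ on $u$ with linear part $\varphi/\varphi(b_u)$, and let $P$ be its zero set. Add the indicator function $\one_P$ along the directed path $u'uvv'$, and add $\sigma\circ t$ on $uv$. The three edges now carry the nowhere-zero functions $1+\one_P$, $\one_P+\sigma\circ t$ and $1+\one_P$. The boundary on $u$ and $v$ is $\pm\sigma\circ t$, which is alternating on every $b$-cycle by (ii). Do this for all edges over $e_0$.

Now let $u''v''$ be an edge over $e_1$, directed from source to sink. The previous step has produced one set $P$ in $u''$ and one set $P'$ in $v''$. Viewed in the same fibre, both are orbits of $\ker\varphi$, so they are equal or disjoint. If they are disjoint, put $Q=P'$. Otherwise let $Q$ be any other orbit of $\ker\varphi$. Add $\one_P+\one_Q$ on $u''v''$, which keeps its function nowhere zero. The boundary becomes $\one_Q-\one_P$ on $u''$ and $\pm(\one_Q-\one_P)$ on $v''$. By (i), each $b$-cycle in these fibres meets each of $P$ and $Q$ once, so the boundary is alternating. On the fibres not over $S$ it is zero.
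\end{proof}

The vertex ordering in the next proof is borrowed from Lov\'asz's proof of Brooks' theorem \cite{L}.

\begin{lem}\label{bundle}
Suppose that $\Delta$ is simple and that each element of $Y$ centralises or inverts $N$. Then $\Ga$ is valid.
\end{lem}

\begin{proof}
Here $|N|=p$ and $b_v=\pm b$ for all $v$. So each fibre is a single $b$-cycle, and the matchings are isomorphisms between these cycles.

Suppose that $p=3$. Let the $z$-edges of $\Delta$ carry constants $\pm1$, and direct the cycles formed by the $U$-edges. There are three functions on a fibre with values $1,1,-1$. Give each $U$-edge in turn one of them, different from those already carried by the adjacent $U$-edges. On each fibre the boundary then has sum zero and is not constant, so it is alternating.

Now let $p\ge5$. If $\Delta=K_4$, apply Lemma~\ref{square} with $H=G/N$. So assume that $\Delta\ne K_4$.

\case{Claim.} If $\beta$ is a non-constant function on a $p$-cycle, then there are at least two nowhere-zero functions $f$ such that $\beta+f$ is alternating. At most one such $f$ is constant.
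\smallskip

We need alternating functions $\tau$ that differ from $\beta$ at every point. Let $Z$ be the zero set of $\beta$. If $|Z|$ is even and positive, take the two alternating functions with support $Z$. If $|Z|$ is odd, there are at least two points $x\notin Z$. For each of them, take the alternating function with support $Z\cup\{x\}$ and $\tau(x)=-\beta(x)$. If $Z$ is empty, take $\tau=0$, and also the function that equals $-\beta$ at two points where $\beta$ differs and is zero elsewhere. Finally, $\beta+1$ and $\beta-1$ cannot both have sum zero, since $3\nmid p$. This proves the claim.

The graph $\Delta$ is cubic and $3$-edge-connected \cite{M}, hence $3$-connected. Choose a vertex $r$ with two nonadjacent neighbours $w_1,w_2$. Order the vertices of the connected graph $\Delta-\{w_1,w_2\}$ so that $r$ is last and every other vertex has a later neighbour. Label the cycle in the fibre $r$ by $0,1,\ldots,p-1$. For $1\le i\le p-1$, let $P_i$ be the path of length three from $i-1$ to $i$ that passes through $w_1$ if $i$ is odd, and through $w_2$ if $i$ is even. These paths are edge-disjoint, and we set them aside.

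We shall choose functions for the edges of $\Delta$ one at a time, maintaining the following condition.
\begin{itemize}
\item[$(*)$] At each vertex other than $r,w_1,w_2$, the first two functions chosen, directed away from that vertex, have non-constant sum.
\end{itemize}
If the first function is $g$, then $(*)$ excludes for the second only $-g$ when $g$ is not constant, and only the two constants when $g$ is constant.

Consider the edges within $w_j$ or between $w_j$ and $r$ that have not been set aside. They form $(p-3)/2$ disjoint edges and a claw centred in $w_j$. Weight them with $\pm1$ so that their boundary $\beta_j$ on $w_j$ is nowhere zero. There are at least $12$ possible functions $\beta_j$, none of them constant. Let both other edges of $\Delta$ at $w_j$ carry $\beta_j$ away from $w_j$. The boundary on $w_j$ is then $3\beta_j=0$. As $w_1$ and $w_2$ have at most two common neighbours besides $r$, we can choose $\beta_2$ so that $(*)$ holds.

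Next take the vertices $v\ne r$ in the chosen order. At least one edge at $v$ has no function yet. Treat all but one of these edges first. For each of them, $(*)$ excludes at most four of the $2^p$ nowhere-zero functions. For the last edge $vw$, apply the claim to the sum of the other two functions at $v$. If $w\ne r$, then $vw$ is not the third edge treated at $w$, because $w$ has a later neighbour. So one of the functions given by the claim respects $(*)$ at $w$. Choose it, and weight the $b$-cycle in $v$ so that the boundary on $v$ becomes zero.

The boundary is now zero outside the fibre $r$, so it has sum zero on $r$. It can be cancelled by a weighting of the cycle in $r$. By adding a constant circulation, we may assume that this weighting is nonzero on $\{p-1,0\}$. For $1\le i\le p-1$, write its value on $\{i-1,i\}$ as a sum of two nonzero elements. Send one along that edge and the other along $P_i$. The result is a nowhere-zero flow.
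\end{proof}

\subsection{Fibres of even order}

Here $p=2$, $A$ is abelian, and $z\in X\cap N$. Since $N$ is irreducible, we may identify $N$ with the additive group of a finite field, and $A$ with a subgroup of its multiplicative group, in such a way that $z$ is the element $1$ of the field. Thus $A$ is cyclic of odd order, and $z_v$ is the image of $v$ in $A$. The $z$-edges in the fibre $v$ realise every nowhere-zero function $\beta$ with $\beta(x+z_v)=-\beta(x)$. We call such functions \emph{odd}.

In this subsection we also assume that $Y=\{a^{\pm1},c^{\pm1}\}$, where the images $\alpha,\gamma\in A$ of $a,c$ are nontrivial. Then $\Delta$ covers the $4$-regular graph $\Delta_0=\Cay(A,\{\alpha^{\pm1},\gamma^{\pm1}\})$, whose vertices are elements of $N$.

Let $K$ be a valid subgraph of $\Delta_0$ of maximum degree at most three. Let $Z$ be the spanning subgraph formed by the remaining edges. Its degrees are $1$, $2$ or $4$, and we call its vertices of degree $1$ \emph{leaves}. A \emph{thread} is a trail in $Z$ whose inner vertices have degree $2$ and whose ends do not. Write $\sg T$ for the $\F_2$-span of the vertices of a thread $T$. We call $K$ a \emph{pattern} if the following hold.
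\begin{itemize}
\item[(P1)] Every edge of $Z$ lies on a thread, and the distinct vertices of each thread are linearly independent over $\F_2$.
\item[(P2)] The vertices of degree $4$ in $Z$ can be ordered so that each such vertex $v$ is an end of two threads $T,T'$ with $\sg T\cap\sg{T'}=\{0,v\}$, whose other ends are leaves or later vertices.
\end{itemize}

\begin{lem}\label{thread}
If $\Delta_0$ has a pattern, then $\Ga$ is valid.
\end{lem}

\begin{proof}
Lift $K$, $Z$, the threads and the ordering to $\Delta$, breaking ties arbitrarily. For a lifted thread $T$, let $\sg T$ be the span of the vectors $z_v$ with $v$ on $T$. The edges over $K$ receive the lift of a nowhere-zero flow.

Call an affine function on one end of $T$ \emph{admissible} if its linear part takes the value $1$ on every $z_v$ with $v$ on $T$. Such functions exist by (P1). Given an admissible function $\ell$, transport it along $T$ and let the edges of $T$ carry $(-1)^\ell$, directed alternately forwards and backwards.

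Suppose that this has been done for all threads. Each edge $e$ of $Z$ at a vertex $v$ contributes an odd function $(-1)^{\ell_e}$ to the boundary on $v$, where $\ell_e$ is affine. At a leaf the boundary is therefore odd. It is also odd at a vertex of degree $2$, where the two contributions are equal. At a vertex of degree $4$ it is odd provided that $\sum_e\ell_e=1$ identically. If this last condition always holds, then the $z$-edges complete a nowhere-zero flow.

Treat the vertices of degree $4$ in order. When $v$ is reached, its two threads $T,T'$ from (P2) have no functions yet. Give admissible functions to any other threads at $v$ that still lack them. Let $\eta$ be the sum of the linear parts on the two edges at $v$ outside $T$ and $T'$, so that $\eta(z_v)=0$. Let $\psi,\psi'$ be linear parts of admissible functions for $T,T'$. The functionals $\psi$ and $\psi'+\eta$ agree on $\sg T\cap\sg{T'}=\{0,z_v\}$. So some functional $\chi$ agrees with $\psi$ on $\sg T$ and with $\psi'+\eta$ on $\sg{T'}$. Use the linear parts $\chi$ for $T$ and $\chi+\eta$ for $T'$, and choose the constant terms so that $\sum_e\ell_e=1$. At the end, give arbitrary admissible functions to the remaining threads.
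\end{proof}

\begin{lem}\label{pattern}
If $|A|>3$, then $\Delta_0$ has a pattern.
\end{lem}

\begin{proof}
Write $\deg\alpha$ for the degree of $\alpha$ over $\F_2$. Any $\deg\alpha$ consecutive vertices of an $\alpha$-cycle are linearly independent. The degree is $2$ or $3$ exactly when $\alpha$ has order $3$ or $7$, and it is $4$ exactly when $\alpha$ has order $5$ or $15$. After interchanging $a$ and $c$ if necessary, one of the following three cases occurs.

\case{Case 1.} $\sg\gamma\ne A$ and $\deg\alpha\ge4$.
\smallskip

Let $l=|A:\sg\gamma|$, an odd number at least $3$, and put $V_i=\alpha^i\sg\gamma$. For $i=1,3,\ldots,l-2$, the $\gamma$-cycles on $V_i$ and $V_{i+1}$ and the $\alpha$-edges between them form a prism with an odd number of rungs. Delete one rung $\{x_i,\alpha x_i\}$ from it, where $x_i\in V_i$. Let $K$ be the union of the resulting graphs, which is valid by Lemma~\ref{ladder}(i).

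Choose the $x_i$ so that $x_{i+2}\ne\alpha^2x_i$, and so that the vertices $v^+=\alpha^{-1}x_1$ and $v^-=\alpha^2x_{l-2}$ of $V_0$ are distinct. For $l=3$ this is automatic, since $\alpha^3\neq1$. For $l\ge5$ it is possible because $|V_i|\ge3$. The threads are then single edges and the paths $\alpha^{-1}x_i,\,x_i,\,\alpha x_i,\,\alpha^2x_i$. So (P1) holds.

The vertices of degree $4$ are those of $V_0$. A vertex $v\in V_0\setminus\{v^+,v^-\}$ is adjacent to the leaves $\alpha v$ and $\alpha^{-1}v$, and these two edges satisfy (P2). We put such vertices last. For $v^{\pm}$ we use the edge to the leaf $\alpha^{\mp1}v^{\pm}$ and an edge to $\gamma^{\varepsilon}v^{\pm}$, where $\varepsilon\in\{1,-1\}$. The condition on spans fails only if $\alpha^{\mp1}=1+\gamma^{\varepsilon}$. The elements $1+\gamma$ and $1+\gamma^{-1}$ are distinct and lie in the same coset of $\sg\gamma$, whereas $\alpha$ and $\alpha^{-1}$ lie in different cosets. So at most one of these four equations holds. Put first the vertex to which it refers (either vertex, if none holds), and use a $\gamma$-edge for which the equation fails. Put the other vertex second, and use a $\gamma$-edge that does not lead to the first. This gives (P2).

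\case{Case 2.} $\sg\alpha=\sg\gamma=A$.
\smallskip

Let $m=|A|$. Inverting $a$ if necessary, write $\alpha=\gamma^j$ with $1\le j<m/2$. We denote vertices by their exponents in $\{0,\ldots,m-1\}$.

For odd $h\le j$, a \emph{block} starting at $t$ consists of the $h$ edges $\{t+i,t+i+j\}$ with $0\le i<h$, regarded as $\alpha$-edges. It occupies an interval of $j+h$ vertices. Starting at $0$, place blocks one after another, each time with the largest $h$ that fits into what is left of $\{0,\ldots,m-1\}$. Let $K$ consist of these blocks and the $\gamma$-cycle. Call a vertex \emph{free} if it lies on no edge of a block. If the other vertices are coloured alternately around the $\gamma$-cycle, then each edge of a block joins different colours. So $K$ is a subdivision of a cubic bipartite graph, and it is valid. There are no vertices of degree $4$ in $Z$. The inner vertices of a thread form a \emph{run} $x,x+j,x+2j,\ldots$ of free vertices.

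The \emph{full} blocks, those with $h\ge j-1$, occupy an initial interval $\{0,\ldots,r-1\}$, and there is at least one of them. They leave a tail of $\rho=m-r<2j$ vertices. A run leaves the tail after at most two vertices, or after one if $\rho\le j$, and it can then continue only in $\{0,\ldots,j-1\}$.

If $j$ is odd, the full blocks have no free vertices, so runs have at most two vertices. If $j$ is even, the only free vertex of a full block starting at $t$ is $t+j-1$. Its predecessor in a run would be $t-1$, and its successor would be the first vertex after the block. Hence, if $\rho>j$, a run with more than one vertex consists of at most two tail vertices, possibly followed by $j-1$. If $\rho\le j$, the only possible consecutive pairs in a run are $(r-j,r)$ and $(m-1,j-1)$. In both cases runs have at most three vertices.

Thus threads have at most five vertices, and at most four if $j$ is odd. This proves (P1) when $\deg\alpha\ge5$. It remains to consider $m\in\{5,7,15\}$.
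\begin{itemize}
\item For $m=7$, interchanging $a$ and $c$ turns $j=2$ into $j=3$. For $j=1$ and $j=3$ there is just one free vertex, so threads have at most three vertices.
\item For $m=15$, the values $j=1,7$ are odd, and interchanging $a$ and $c$ turns $j=2$ into $j=7$. For $j=4$, replace the blocks by the edges $\{x,x+4\}$ with $x\equiv1\pmod3$. The same colouring argument shows that $K$ is valid, and threads have at most three vertices.
\item For $m=5$, the value $j=1$ is odd. For $j=2$ we have $\Delta_0=K_5$. Take instead for $K$ the complete graph on $\{0,1,2,3\}$ with the edge $\{2,3\}$ deleted. It is valid, and the threads are the triangle $4,2,3,4$ and the edges from $4$ to the leaves $0$ and $1$. Any three vertices are independent, so (P1) and (P2) hold.
\end{itemize}

\case{Case 3.} $\alpha$ has order $7$ and $\gamma$ has order $3$.
\smallskip

Write $(i,s)$ for $\alpha^i\gamma^s$, and put $(s_0,\ldots,s_6)=(0,2,0,1,0,1,2)$. The edges $(i,s_{i-1})(i,s_i)$ and $(i,s_i)(i+1,s_i)$, for $i\in\Z_7$, form a cycle. Let $K$ be the union of this cycle and the triangles $\{i\}\times\Z_3$ with $i\ne1,4$. Each triangle shares one edge with the cycle, so suitably signed circulations add up to a nowhere-zero flow on $K$.

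There are nine threads, each with three vertices. One is $(5,0)(6,0)(0,0)$. Four lead from $(1,1)$ to the leaves $(3,1)$, $(6,1)$, $(2,0)$ and $(0,2)$. Four lead from $(4,2)$ to the leaves $(6,2)$, $(2,2)$, $(5,1)$ and $(3,0)$. At each vertex $v$ of degree $4$, two threads follow the $\alpha$-cycle and span $\F_8v$. The other two have vertices $v,\ \gamma^{\pm1}v,\ \alpha^{\pm1}\gamma^{\pm1}v$ for suitable signs. Since $\gamma\notin\F_8$, these three vertices are independent and their span meets $\F_8v$ in $\{0,v\}$. So (P1) and (P2) hold.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

We keep the notation of Section~\ref{sec:cover}.

\begin{lem}\label{odd}
If $N$ is tame and $p$ is odd, then $\Ga$ is valid.
\end{lem}

\begin{proof}
Write $X=\{b,b^{-1},z\}\cup U$, where $b\in N$ and $z$ is an involution. Suppose first that $U$ meets $N$. Then $U\subseteq N$, $G=N\sg z$ and $|N|=p$. Identify a fibre with $\F_p$ along its $b$-cycle, and give the $z$-edges the nowhere-zero weights $\sigma+(\one_{\{0\}}-\one_{\{1\}})$. On both fibres the first summand is alternating on the $b$-cycle, and the second on the $U$-cycle. So $\Ga$ is valid.

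Now let $Y=U\cup\{z\}$. We may assume that the cubic graph $\Delta$ is not bipartite. Then $\Delta$ is simple, because a vertex-transitive cubic graph with parallel edges is bipartite. By Lemma~\ref{bundle}, we may also assume that some element of $Y$ acts on $N$ neither as $1$ nor as $-1$. In particular, $A$ is not an elementary abelian $2$-group, since $N$ is irreducible. If $Y$ consists of three involutions, any of them may be taken as $z$.

\case{Case 1.} $z$ centralises $N$.
\smallskip

We define a family of cycles of $\Ga$, each with a \emph{level}. If $U=\{x,y\}$ consists of involutions, take the cycles formed by the $x$- and $z$-edges (level $0$) and those formed by the $y$- and $z$-edges (level $1$). Otherwise $U=\{y,y^{-1}\}$, and $A$ is generated by the image of $y$, of order $m\ge3$. Say that $g$ has \emph{position} $i\in\Z_m$ if $gC=y^iC$. The cycles of level $i$ are then those formed by the $y$-edges between positions $i$ and $i+1$ and the $z$-edges in these two positions. In both cases each $U$-edge lies on one cycle of the family, and each $z$-edge lies on two cycles, of different levels.

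The stabiliser in $N$ of such a cycle is conjugate to a subgroup of $N\cap D$, where $D$ is $\sg{z,x}$, $\sg{z,y}$ or $\sg{z,yzy^{-1}}$. Here $D$ is generated by $z$ and an involution, so $z$ inverts its elements of odd order. Since $z$ centralises $N$, the stabiliser is trivial.

From each $N$-orbit choose a directed cycle $W$, and choose a function $\epsilon\colon N\to\{1,-1\}$. Send $\epsilon(n)$ around $W+n$ for every $n\in N$. The resulting flow is nonzero on all $U$-edges. On the $z$-edges leaving a fibre $v$ it has the form $\pm\epsilon\pm\epsilon'$, up to translations of the arguments, where $\epsilon$ and $\epsilon'$ belong to the two levels concerned. The components of $\Cay(G,\{b,b^{-1},z\})$ are prisms. So by Lemma~\ref{ladder}(ii) it suffices to ensure that this function does not vanish identically on any $b$-cycle.

Suppose that $U=\{x,y\}$. Take $\epsilon=1$ on level $1$. Along an orbit of level $0$ the vector $b_v$ takes at most two values. Choose a functional that is nonzero on both, and let $\epsilon=-1$ exactly on its kernel. Then on each $b$-cycle exactly one of the two summands is constant, as required.

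Suppose that $U=\{y,y^{-1}\}$, and put $b_i=y^i\cdot b$. If $b_0$ and $b_1$ are independent, choose functionals $\varphi_i$ with $\varphi_i(b_i)=0\ne\varphi_i(b_{i+1})$. On level $i$, let $\epsilon=-1$ exactly on $\ker\varphi_i$. Again exactly one summand is constant on each $b$-cycle. If $b_0$ and $b_1$ are dependent, then $|N|=p$, and $p\ge5$ because $m\geq3$. Choose $t_i\in\{0,1,2\}$ with $t_i\ne t_{i-1}$ for all $i\in\Z_m$. On level $i$, let $\epsilon$ take the value $-1$ exactly $t_i$ times. Since $t_i\notin\{t_{i-1},p-t_{i-1}\}$, the two summands do not cancel everywhere.

\case{Case 2.} $z$ inverts $N$.
\smallskip

The image of $z$ is the central involution $-1$ of $A$. No element of $U$ acts as $\pm1$, for otherwise $A$ would be an elementary abelian $2$-group. So the image of $Y$ in $A$ defines a closed ladder with the $z$-edges as rungs. Take $s\in U$ and the $4$-cycle $S=(1,z,zs,s)$ in this ladder. Over $S$ the vectors $b_v$ are $\pm b$ and $\pm s\cdot b$, and they are opposite at the two ends of any $z$-edge. Any functional that is nonzero on $b$ and on $s\cdot b$ satisfies the hypotheses of Lemma~\ref{square}.

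\case{Case 3.} No involution in $Y$ acts as $1$ or $-1$.
\smallskip

For odd $p$, (T1) implies (T2), because $A$ then embeds in the multiplicative group of a field. So $A$ is nonabelian and (T3) holds. Each involution in $Y$ has eigenvalues $1$ and $-1$ on $N$, and hence determinant $-1$. Since $\Delta$ is not bipartite, it follows that $U=\{y,y^{-1}\}$ with $y$ not an involution. We use the same letters for the images of $y$ and $z$ in $A$ and its quotients.

Let $B$ be an abelian subgroup of index $2$ in $A$. Exactly one of $y,z$ lies in $B$, since they generate $A$ and $\Delta$ is not bipartite. A central element of $A$ preserves the eigenlines of $z$, so it is a scalar by irreducibility. Put $H=A/Z(A)$, which is not cyclic.

If $z\in B$, then $y^2$ is central, so $y$ and $z$ are distinct involutions generating the dihedral group $H$. This makes $\Delta$ bipartite, a contradiction. So $y\in B$. Then $(yz)^2=y\cdot zyz$ commutes with both $y$ and $z$, so $H$ is dihedral with rotation $y$ and reflection $z$. The order $m$ of $y$ in $H$ is odd, since otherwise $\sg{y^2,yz}$ would have index $2$ in $H$ and $\Delta$ would be bipartite. Hence the image of $Y$ in $H$ defines a prism with the $z$-edges as rungs. Take $S=(1,z,zy^{-1},y)$ and $e_0=\{1,z\}$.

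The group $H$ acts on the one-dimensional subspaces of $N$. If $z$ fixes two such subspaces $L$ and $y^kL$, then $y^{-k}L=y^kL$, and so $y^kL=L$ because $m$ is odd. Therefore one of the two eigenlines of $z$ contains no vector $y^k\cdot b$. Let $\varphi$ be a functional whose kernel is this eigenline, so that $\varphi\circ z=\pm\varphi$. Over $S$ the vectors $b_v$ are scalar multiples of $b$, $z\cdot b$, $zy^{-1}\cdot b$ and $y\cdot b$, so $\varphi(b_v)\ne0$. At the ends of an edge over $e_0$ they are $\lambda b$ and $\lambda z\cdot b$ for a scalar $\lambda$. Thus Lemma~\ref{square} applies.
\end{proof}

The next two lemmas deal with graphs that have a degenerate quotient.

\begin{lem}\label{zigzag}
Let $X=\{a^{\pm1},c^{\pm1},z\}$ be non-degenerate, where $z$ is an involution. Let $L$ be a normal subgroup of $G$, centralised by $z$, such that $aL=cL$ has order $3$.
\begin{enumerate}
\item If $a=c$, then $\Ga$ is valid.
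\item If $a\ne c$, then for each coset $F$ of $L$ the edges incident with $F\cup Fz$ form a valid subgraph.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Here $a^3$ is a nontrivial element of $L$. Contract the doubled $a$-cycles. Each edge $\{g,gz\}$ becomes a loop or becomes parallel to $\{ga^3,gza^3\}$. Now apply Lemma~\ref{basic}(iv).

(ii) Put $u=ac^{-1}$ and $u'=a^{-1}c$, which are nontrivial elements of $L$. The subgraph is a subdivision of a copy of $\Cay(L\sg z,\{u^{\pm1},u'^{\pm1},z\})$. It is valid by Lemma~\ref{NS}(ii).
\end{proof}

\begin{lem}\label{lift}
Let $L$ be a normal subgroup of $G$ disjoint from $X$, such that $X/L$ is degenerate but $X$ is not. If the involution $z\in X$ centralises $L$, then $\Ga$ is valid.
\end{lem}

\begin{proof}
We may write $X=\{a^{\pm1},c^{\pm1},z\}$ with $aL=cL$ of order $3$. By Lemma~\ref{zigzag}(i) we may assume that $a\ne c$. Contracting the doubled triangles of $\Cay(G/L,X/L)$ gives an edge-transitive cubic graph. It is bridgeless, so it has a perfect matching by Petersen's theorem. For each edge $\{F,Fz\}$ of this matching, take the valid subgraph given by Lemma~\ref{zigzag}(ii). These subgraphs are edge-disjoint, since each triangle contains just one matched coset. The remaining edges of $\Ga$ form a cubic graph, which covers a union of cycles whose edges are alternately single and double. This cubic graph is therefore bipartite, and $\Ga$ is valid.
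\end{proof}

\begin{lem}\label{even}
If $N$ is tame, $p=2$ and $X$ is not degenerate, then $\Ga$ is valid.
\end{lem}

\begin{proof}
The group $A$ is abelian. Take $z\in X\cap N$, and identify $N$ with a field as in Section~\ref{sec:cover}. Since $|A|$ is odd, all involutions of $G$ lie in $C$. If $A$ is trivial, apply Lemma~\ref{NS}(ii). Otherwise $X=\{a,a^{-1},z\}\cup U$, where the image $\alpha$ of $a$ in $A$ is nontrivial. Either $U\subseteq C$, or $U=\{c,c^{-1}\}$ with $c\notin C$.

Suppose that $U\subseteq C$, and put $\Sigma=\Cay(G,U\cup\{z\})$. We may assume that $\Sigma$ is not bipartite, so it is simple. Since $z$ commutes with $U$, the components of $\Sigma$ are closed ladders with the $z$-edges as rungs. They have at least three rungs or are copies of $K_4$. Together with Lemmas~\ref{thread} and~\ref{pattern}, which settle the case $U\not\subseteq C$ and $|A|>3$, this leaves three cases.

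\case{Case 1.} $U\subseteq C$ and the ladders have at least three rungs.
\smallskip

For each fibre $v$ we have $z_v\ne z_{va}$. So the $a$-edges from $v$ to $va$ and the $z$-edges in these two fibres form disjoint $8$-cycles. Each $a$-edge lies on one of these cycles and each $z$-edge on two. Let $\Omega$ be the graph whose vertices are the $8$-cycles and whose edges are the $z$-edges, each joining the two cycles that contain it. Then $\Omega$ is $4$-regular, and any two of its vertices are joined by at most two edges.

It follows that a connected subgraph of $\Omega$ with $s$ vertices has at most $3(s-1)$ edges. Hence the rungs of any $t$ ladders include $t$ edges that form a forest in $\Omega$. By Rado's theorem on independent transversals \cite{Ra}, we can choose one rung from each ladder so that the chosen rungs form a forest in $\Omega$. We can then direct the $8$-cycles so that each chosen rung is traversed in the same direction by both of its cycles. Sending $1$ around every $8$-cycle gives a flow to which Lemma~\ref{ladder}(ii) applies.

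\case{Case 2.} $U\subseteq C$ and the ladders are copies of $K_4$.
\smallskip

Let $D=\sg{U,z}=\{1,z,x,xz\}$, where $x^2\in\{1,z\}$. The copies of $K_4$ are the cosets $gD$. By Lemma~\ref{basic}(iii), it suffices to weight the $a$-edges with $\pm1$ so that on each coset $gD$ the boundary has sum zero but is not identically zero.

Let $m=|A|$, and say that $g$ has position $i\in\Z_m$ if $gC=a^iC$. For $0\le i\le m-1$, the $a$-edges from position $i$ to position $i+1$ form a $4$-regular bipartite graph $B_i$ on the cosets of $D$. Direct them from $g$ to $ga$. For odd $i$, give all edges of $B_i$ weight $1$. For even $i$, give weight $1$ to the edges of a perfect matching $M_i$ of $B_i$ and weight $-1$ to the others. Every coset then has inflow and outflow equal to $1$ in $\Z_3$. Outside position $0$, one of the two graphs meeting a coset has odd index and the other has even index, so the boundary is not identically zero. In position $0$ the same conclusion holds if $M_{m-1}$ and $M_0$ have no common end-vertex in $\Ga$.

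To arrange this, we find a set $S\subseteq C$ that meets each of the cosets $gD$, $g(a^{-1}Da)$ and $g(aDa^{-1})$, for $g\in C$, in exactly two elements. Then the edges of $B_{m-1}$ ending in $S$ form a $2$-regular spanning subgraph of $B_{m-1}$. Likewise, the edges of $B_0$ starting in $C\setminus S$ form a $2$-regular spanning subgraph of $B_0$. We choose $M_{m-1}$ and $M_0$ inside these subgraphs.

Take a functional $\psi$ with $\psi(\alpha)=\psi(\alpha^{-1})=1$, and with $\psi(z)=1$ if possible. Let $S$ meet each fibre in $C$ in an orbit of $\ker\psi$. This gives the condition for the last two families of cosets, and also for the first if $\psi(z)=1$. If $\psi(z)=1$ is impossible, then $\alpha+\alpha^{-1}=1$, so $|N|=4$ and $\ker\psi=\{0,z\}$. If now $x\in N$, then $D=N$ and the condition holds. If $x\notin N$, then right multiplication by $x$ pairs off the fibres in $C$. We choose the orbits in paired fibres to be complementary under this map, and the condition holds again.

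\case{Case 3.} $U=\{c,c^{-1}\}$ with $c\notin C$, and $|A|=3$.
\smallskip

Here $|N|=4$. Inverting $c$ if necessary, we may assume that $u=ac^{-1}\in C$. Let $n=|G:N|$, let $k$ be the order of $uN$, and put $h=u^k\in N$. The edges of $\Delta$ split into $n/k$ cycles $v,\,va,\,vu,\,vua,\ldots$ of length $2k$, which we call \emph{zigzags}. Every vertex of $\Delta$ lies on two zigzags. Let $\psi$ be the functional with $\psi(z)=\psi(a\cdot z)=1$, and put $\varepsilon=\psi(h)$.

Consider the zigzag starting at $gN$. The functional $y\mapsto\psi(g^{-1}\cdot y)$ takes the value $1$ on $z_v$ for each of its vertices $v$. Let $\ell$ be an affine function with this linear part. Transporting $\ell$ once around the zigzag changes it by $\varepsilon$. So let $W$ be any set of vertices of the zigzag with $|W|\equiv\varepsilon\pmod 2$. We can let the edges of the zigzag carry $\pm(-1)^\ell$ in the direction of travel, with the sign changing exactly at the vertices of $W$. The boundary is then odd on the fibres in $W$ and zero on the others.

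Suppose that $\varepsilon=0$. By Lemma~\ref{zigzag} with $L=F=C$, we may assume that the edges incident with $C$ form a valid subgraph. The other edges are those over the zigzags between $Ca$ and $Ca^2$, and the $z$-edges in these two cosets. Taking $W$ to be the whole vertex set of each such zigzag shows that they also form a valid subgraph.

Suppose that $\varepsilon=1$. It suffices to assign each vertex of $\Delta$ to one of its two zigzags so that every zigzag receives an odd number of vertices. This amounts to orienting a connected graph with $n/k$ vertices and $n$ edges so that all in-degrees are odd. Such an orientation exists whenever $n\equiv n/k\pmod2$, as one sees by orienting the edges of a spanning tree last.

The congruence can fail only if $k$ is even and $|C:N|/k$ is odd, so assume this. Since $N$ is central in $C$, the map $g\mapsto g^{|C:N|}$ is the transfer homomorphism $C\to N$ \cite[10.1.3]{R}. It sends $u$ to $h$, which is nontrivial because $\varepsilon=1$. Its image is normal in $G$, so it is onto. It is trivial on $N$, because $|C:N|$ is even. Hence $N$ is a quotient of $C/N$. But the cyclic subgroup $\sg{uN}$ has odd index in $C/N$, so it maps onto this quotient. This is impossible, as $N$ is not cyclic.
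\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $R$ be a tame normal subgroup that meets $X$. Every component of $\Cay(G,X)$ is isomorphic to $\Cay(\sg X,X)$. So Lemma~\ref{degenerate} settles the case where $X$ is degenerate. We must show that $\Cay(G,X)$ is valid whenever $X$ is not degenerate, and we use induction on $|G|$.

We may assume that $|X|$ is odd. Split $X$ into one involution and inverse-closed pairs. Keep the involution and two of the pairs, chosen so that the resulting multiset still meets $R$ and is not degenerate. By Lemmas~\ref{basic}(i) and~\ref{closed}, we may therefore assume that $|X|=5$ and $G=\sg X$.

Let $N$ be a minimal normal subgroup of $G$ contained in $R$. If $N$ meets $X$, apply Lemma~\ref{odd} or Lemma~\ref{even}. Otherwise $X/N$ meets the tame normal subgroup $R/N$ of $G/N$. By Lemma~\ref{NS}(i), we may assume that $\Cay(G/N,X/N)$ is not valid. Then $X/N$ is degenerate by induction, and $G/N$ has no subgroup of index $2$ by Lemma~\ref{degenerate}.

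Let $z$ be the involution in $X$. The group $A=G/C_G(N)$ is a quotient of $G/N$. So it has no subgroup of index $2$, and it is generated by the image of $z$ and an element of order dividing $3$. In particular, (T3) does not hold. If (T1) holds, then $A$ has odd order, and $z$ centralises $N$. If (T2) holds and $z$ does not centralise $N$, then $z$ inverts $N$. This makes $A$ abelian of even order, a contradiction. So $z$ centralises $N$, and Lemma~\ref{lift} completes the proof.
\end{proof}

The connection set of a simple Cayley graph is never degenerate. For the remaining two theorems it therefore suffices to show that every chief factor of $G$ is tame.

\begin{proof}[Proof of Theorem~\ref{main1}]
If $G'$ is nilpotent, then $G$ is solvable and $G'$ lies in the Fitting subgroup. The Fitting subgroup centralises every chief factor \cite[5.2.9]{R}, so all chief factors satisfy (T1). Supersolvable groups have nilpotent derived subgroup \cite[5.4.10]{R}, and so do metabelian groups.
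\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $N$ be a chief factor of a solvable group $G$ of cube-free order, and put $A=G/C_G(N)$. If $|N|$ is prime, then (T1) holds. Otherwise $|N|=p^2$, and $A$ is a subgroup of $\mathrm{GL}_2(p)$ of order prime to $p$. If $p=2$, then $|A|$ divides $3$, so (T1) holds.

Let $p$ be odd. By Dickson's theorem \cite[II.8.27]{Hu}, the image $\bar A$ of $A$ in $\mathrm{PGL}_2(p)$ is cyclic, dihedral, $A_4$ or $S_4$. A Sylow $2$-subgroup of $A$ has order at most $4$. It is therefore abelian and diagonalisable over $\F_{p^2}$, so its image in $\bar A$ is cyclic. This excludes $A_4$ and $S_4$. Thus $\bar A$ has a cyclic subgroup of index at most $2$. Its preimage in $A$ is abelian, so (T1) or (T3) holds.
\end{proof}

\end{document}
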